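\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tF}{\widetilde{F}}

\title{Submodular Optimization under Noise: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hassidim and Singer proved that a monotone submodular function can be maximized under any cardinality constraint $k>2$ to within $1-1/e-\epsilon$, in polynomial time and with high probability, when its values are corrupted by persistent independent noise with a generalized exponential tail. We give a short, self-contained proof of their theorem. It uses two facts about a fixed large family of sets: the noisy average tracks the true average, and the set that looks best is not much worse than average. The proof also shows that:
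\begin{itemize}
\item For every $k$ the algorithm is deterministic and fails with polynomially small probability;
\item The ratios $2/3-\epsilon$ for $k=2$ and $1/2-\epsilon$ for $k=1$, which they obtained in expectation, hold with high probability.
\end{itemize}
\end{abstract}

\section{Introduction}
This paper is about why random noise does not harm submodular maximization. Let $N$ be a ground set of $n$ elements and let $f:2^N\to\mathbb{R}_{\ge0}$. Write $S+a=S\cup\{a\}$, $S-a=S\setminus\{a\}$ and $f_S(a)=f(S+a)-f(S)$. The function is \emph{monotone} if $f_S(a)\ge0$ always, and \emph{submodular} if $f_S(a)\ge f_T(a)$ whenever $S\subseteq T$ and $a\notin T$. Given such a function and $k\le n$, the task is to approximate
\[
\OPT=\max_{|S|\le k}f(S).
\]
With exact values the greedy algorithm attains $1-1/e$~\cite{NWF}, and polynomially many queries cannot give a better constant~\cite{NW}.

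\paragraph{Noisy oracles.} In the model of Hassidim and Singer~\cite{HS17}, each $S\subseteq N$ receives a multiplier $\xi_S$, drawn once and independently from a distribution $\cD$. Any set $S$ may be queried, and the answer is always $\tf(S)=\xi_Sf(S)$. Repeating a query is therefore useless.

\begin{definition}[\cite{HS17}]
The distribution $\cD$ has a \textbf{generalized exponential tail} in either of two cases:
\begin{enumerate}
\item[(i)] beyond some point it has density $e^{-g(x)}$, where $g$ is a sum of real powers of $x$ with leading term $ax^\alpha$, $a>0$, $\alpha\ge1$;
\item[(ii)] its support is bounded, and at the supremum it has an atom or a continuous positive density.
\end{enumerate}
\end{definition}

We use only $g(x)=(a+o(1))x^\alpha$ in case (i), and only boundedness in case (ii). As in~\cite{HS17}, $\cD$ is unknown to the algorithm and does not depend on $n$, and $n$ is large. We exclude the degenerate case in which the multipliers are never positive.

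The proof in~\cite{HS17} that $1-1/e$ survives this noise is long. It uses separate algorithms for $k=\Omega(\log\log n/\epsilon^2)$, for $k$ between $\Omega(1/\epsilon)$ and $O(\log\log n)$, and for constant $k$.
\begin{center}
\emph{How much of this machinery does the theorem need?}
\end{center}

\subsection{Main result}
We prove the main theorem of~\cite{HS17} in the following form.

\begin{theorem}\label{thm:main}
Fix $0<\epsilon\le1/2$. There is a deterministic polynomial-time algorithm with the following guarantee. Let $\cD$ have a generalized exponential tail and let $n\ge n_0(\cD,\epsilon)$. For every monotone submodular $f$ and every $2<k\le n$, the algorithm uses only the noisy oracle and returns a set $R$ with $|R|\le k$ such that
\[
f(R)\ge(1-1/e-\epsilon)\,\OPT
\]
with probability at least $1-2n^{-\epsilon/36}$. If $k\ge324/\epsilon^2$, the probability is at least $1-1/n$.
\end{theorem}

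The failure probabilities in~\cite{HS17} are $1/n$ for $k\ge3168\log\log n/\epsilon^2$ and $O(1/\log n)$ for smaller $k$, so Theorem~\ref{thm:main} contains these bounds as well.

Our algorithm first finds a family of feasible sets whose \emph{average} value is high. It then takes the members of that family with the largest noisy values. Three choices make the analysis short.
\begin{itemize}
\item \textbf{Smooth over the whole ground set.} We score $S$ by its average value after adding four arbitrary new elements. This score obeys the usual greedy inequality against the true optimum. No elements are reserved for smoothing, so there is no need to compare several runs with different reserved sets. There are $\Omega(n^4)$ terms in the average, so one union bound makes all scores accurate at once.
\item \textbf{Select once.} We trust individual noisy values only in the last step, where constant precision suffices. Selecting in every iteration needs precision of order $\epsilon/k$, which is the source of the $\log\log n$ boundary in~\cite{HS17}.
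\item \textbf{Select at a new size.} The last step looks at sets of a size that has not been queried before. Their multipliers are therefore independent of the choice of the family.
\end{itemize}
Smoothing, and selection by largest noisy value, are both ideas of~\cite{HS17}. Section~\ref{sec:related} gives detailed credit.

\subsection{Paper organization}
Section~\ref{sec:smoothing} states the two facts about noise, which are proved in Appendix~\ref{app}. Sections~\ref{sec:large} and~\ref{sec:small} treat large and constant $k$ and complete the proof of Theorem~\ref{thm:main}. The only outside result used is Bernstein's inequality. Section~\ref{sec:ext} extends the theorem to $k\le2$, and Section~\ref{sec:related} discusses earlier work.

\section{Combinatorial Smoothing}\label{sec:smoothing}
The algorithms replace negative answers by $0$. This replaces $\xi\sim\cD$ by $\max\{\xi,0\}$ and leaves its upper tail unchanged. We may thus assume $\xi\ge0$, with mean $0<\mu<\infty$. The algorithms are invariant under scaling $f$, and the case $\OPT=0$ is trivial, so we normalize $\OPT=1$. Throughout, $0<\epsilon\le1/10$ is fixed and $n$ is large. Hidden constants depend only on $\cD$ and $\epsilon$, and on $k$ when $k$ is declared fixed.

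\begin{definition}
For a family $\cH$ of distinct sets, its \textbf{mean value} and \textbf{noisy mean value} are
\[
F(\cH)=\frac1{|\cH|}\sum_{X\in\cH}f(X),\qquad \tF(\cH)=\frac1{|\cH|}\sum_{X\in\cH}\tf(X).
\]
Its $r$ \textbf{leaders} are the $r$ members with the largest $\tf$, with ties broken in a fixed order. The \textbf{$h$-completions} of a set $S$ form the family
\[
\cH_h(S)=\{X: S\subseteq X\subseteq N,\ |X|=|S|+h\}.
\]
We abbreviate $F_h(S)=F(\cH_h(S))$ and $\tF_h(S)=\tF(\cH_h(S))$.
\end{definition}

\begin{lemma}[Averages]\label{lem:avg}
There is $c=c(\cD)>0$ such that for every fixed family $\cH$ of $M$ sets of value at most $2$, and every $0<\delta\le1$,
\[
\Pr\Big[\,\big|\tF(\cH)/\mu-F(\cH)\big|>\delta\,\Big]\le2e^{-c\delta^2M}.
\]
\end{lemma}

\begin{lemma}[Leaders]\label{lem:lead}
Let $\cH$ be a fixed family of $M\ge M_0(\cD,\epsilon)$ sets of value at most $1$, and let $1\le r\le M$. Except with probability $M^{-\epsilon r/4}+\exp(-\epsilon M^{\epsilon/4})$, one of the $r$ leaders of $\cH$ has value at least $F(\cH)-2\epsilon$.
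\end{lemma}

\section{Optimization for Large $k$}\label{sec:large}
In this section $k\ge1/\epsilon$. Put
\[
r=\lfloor\epsilon k\rfloor,\qquad s=k-5r.
\]
Since $\epsilon k/2\le r\le\epsilon k$, we have $(1-5\epsilon)k\le s\le(1-2\epsilon)n$. In particular, every set of size at most $s$ misses at least $2\epsilon n$ elements, so it has $\Omega(n^h)$ $h$-completions for $h=4,5$.

\subsection{The algorithm}
The algorithm runs greedy on $\tF_4$ for $s$ steps and spends the rest of the budget on the best-looking $5$-completions.

\begin{algorithm}[H]
\caption{\textsc{Completion-Greedy}}
\begin{algorithmic}[1]
\STATE $S\leftarrow\emptyset$
\WHILE{$|S|<s$}
\STATE $S\leftarrow S+a$, where $a\notin S$ maximizes $\tF_4(S+a)$
\ENDWHILE
\RETURN the union $R$ of the $r$ leaders of $\cH_5(S)$
\end{algorithmic}
\end{algorithm}

The output has at most $s+5r=k$ elements, and the algorithm makes $O(n^6)$ queries. Every queried set has size at most $s+5\le k$, and hence value at most $1$.

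\subsection{Approximation guarantee}
The first step does not involve noise.

\begin{lemma}\label{lem:step}
If $|S|\le n-5$, then $\Delta:=\max_{a\notin S}F_4(S+a)-F_4(S)$ is at least $(1-F_4(S))/k$.
\end{lemma}
\begin{proof}
Let $X$ be uniform in $\cH_4(S)$ and fix $a\notin S$. If $a\notin X$, put $Y=X+a$. Otherwise let $Y$ be $X$ together with a uniformly random element of $N\setminus X$. Then $Y\in\cH_4(S+a)$, and $Y$ is uniform in that family because its law is invariant under permutations of $N\setminus(S+a)$. As $Y\supseteq X+a$, monotonicity gives
\[
\Delta\ge\E[f(Y)-f(X)]\ge\E[f_X(a)]\ge0.
\]
Let $O$ be an optimal set. By monotonicity and submodularity,
\[
1-F_4(S)\le\E[f(X\cup O)-f(X)]\le\sum_{a\in O\setminus S}\E[f_X(a)]\le k\Delta.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:large}
For $k\ge1/\epsilon$, \textsc{Completion-Greedy} returns a set of value at least $1-1/e-9\epsilon$, except with probability $n^{-\epsilon r}+e^{-\Omega(n^\epsilon)}$.
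\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:avg} with $\delta=\epsilon/k\ge\epsilon/n$ and $M=\Omega(n^4)$, and take a union bound over at most $2^n$ sets. Except with probability $2^{n+1}e^{-\Omega(n^2)}=e^{-\Omega(n^2)}$,
\begin{equation}\label{eq:acc}
\big|\tF_4(T)/\mu-F_4(T)\big|\le\epsilon/k\qquad\text{for all }T\text{ with }|T|\le s.
\end{equation}
When \eqref{eq:acc} holds, each chosen element $a$ maximizes $F_4(S+a)$ up to an additive $2\epsilon/k$. By Lemma~\ref{lem:step},
\[
1-F_4(S+a)\le\Big(1-\frac1k\Big)\big(1-F_4(S)\big)+\frac{2\epsilon}k.
\]
Since $F_4(\emptyset)\ge0$, the set $S$ at the end of the loop satisfies
\[
1-F_4(S)\le(1-1/k)^s+2\epsilon\le e^{-1+5\epsilon}+2\epsilon\le1/e+7\epsilon.
\]
Adding a random new element to a uniform $4$-completion gives a uniform $5$-completion. Hence $F_5(S)\ge F_4(S)\ge1-1/e-7\epsilon$.

Now condition on the multipliers of all sets of size at most $s+4$. They determine $S$ and whether \eqref{eq:acc} holds. The members of $\cH_5(S)$ have size $s+5$, so their multipliers are still independent samples from $\cD$. Apply Lemma~\ref{lem:lead} to this family, which has $\Omega(n^5)\ge n^4$ members. Except with probability $n^{-\epsilon r}+\exp(-\epsilon n^\epsilon)$, some leader has value at least $F_5(S)-2\epsilon$. By monotonicity, so does $R$.
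\end{proof}

\section{Optimization for Small $k$}\label{sec:small}
In this section $k\ge1$ is fixed, so we can enumerate all sets of size $k$. For such a set $A$, let
\[
\cS(A)=\{A-a+x: a\in A,\ x\notin A\}.
\]
This family consists of $k(n-k)\ge n-1$ distinct sets of size $k$.

\subsection{The algorithm}
\begin{algorithm}[H]
\caption{\textsc{Swap-Select}}
\begin{algorithmic}[1]
\STATE $A\leftarrow$ a set of size $k$ maximizing $\tF_1(A)$
\RETURN the leader of $\cS(A)$
\end{algorithmic}
\end{algorithm}

The algorithm makes $O(n^{k+1})$ queries. Its first line reads only sets of size $k+1$, which have value at most $2$ by submodularity. Its second line reads only sets of size $k$.

\subsection{Approximation guarantee}
\begin{lemma}\label{lem:swap}
If $|A|=k$, then $f(A)+kF(\cS(A))\ge kF_1(A)$.
\end{lemma}
\begin{proof}
Fix $x\notin A$ and write $T=A+x=\{t_1,\dots,t_{k+1}\}$. By submodularity,
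\[
\sum_{i}\big(f(T)-f(T-t_i)\big)\le\sum_if_{\{t_1,\dots,t_{i-1}\}}(t_i)\le f(T).
\]
This rearranges to $f(A)+\sum_{a\in A}f(A-a+x)\ge kf(A+x)$. Average over $x$.
\end{proof}

\begin{theorem}\label{thm:small}
For fixed $k$, \textsc{Swap-Select} returns a set of value at least $1-1/k-4\epsilon$, except with probability $2n^{-\epsilon/4}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:avg} with $M=n-k$, and take a union bound over at most $n^k$ sets. Except with probability $e^{-\Omega(n)}$,
\begin{equation}\label{eq:acc2}
\big|\tF_1(T)/\mu-F_1(T)\big|\le\epsilon/k\qquad\text{for all }T\text{ with }|T|=k.
\end{equation}
An optimal set $O$ of size $k$ has $F_1(O)\ge1$, so \eqref{eq:acc2} implies $F_1(A)\ge1-2\epsilon$. Since $f(A)\le F_1(A)$, Lemma~\ref{lem:swap} then gives
\[
F(\cS(A))\ge(1-1/k)F_1(A)\ge1-1/k-2\epsilon.
\]
Condition on the multipliers of all sets of size $k+1$. They determine $A$ and whether \eqref{eq:acc2} holds, and they are independent of the multipliers of $\cS(A)$. By Lemma~\ref{lem:lead} with $r=1$, the leader has value at least $F(\cS(A))-2\epsilon$, except with probability $(1+o(1))n^{-\epsilon/4}$.
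\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Use the two algorithms with precision $\eta=\epsilon/9$.

If $k\ge1/\eta$, run \textsc{Completion-Greedy}. By Theorem~\ref{thm:large} the ratio is $1-1/e-\epsilon$, and the failure probability is at most $2n^{-\eta}$. If moreover $k\ge4/\eta^2=324/\epsilon^2$, then $\eta r\ge\eta^2k/2\ge2$, and the failure probability is at most $1/n$.

For each of the finitely many $k$ with $3\le k<1/\eta$, run \textsc{Swap-Select}. By Theorem~\ref{thm:small} the ratio is at least $2/3-4\eta>1-1/e-\epsilon$, and the failure probability is at most $2n^{-\eta/4}$.
\end{proof}

\section{Extension to $k=1$ and $k=2$}\label{sec:ext}
Lemma~\ref{lem:swap} says that one of $f(A)$ and $F(\cS(A))$ is at least $\kappa F_1(A)$, where $\kappa=k/(k+1)$. We cannot estimate $f(A)$, but we can estimate the other two quantities, and this tells us which case holds. Modify \textsc{Swap-Select} so that it returns $A$ itself when $\tF(\cS(A))<\kappa\tF_1(A)$.

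\begin{theorem}
For fixed $k\ge1$, the modified algorithm returns a set of value at least $k/(k+1)-6\epsilon$, except with probability $2n^{-\epsilon/4}$.
\end{theorem}
\begin{proof}
Assume the two good events in the proof of Theorem~\ref{thm:small}. Assume also that $\tF(\cS(A))/\mu$ is within $\epsilon/k$ of $F(\cS(A))$. By Lemma~\ref{lem:avg}, under the same conditioning, this adds only $e^{-\Omega(n)}$ to the failure probability.

If the leader is returned, then $F(\cS(A))\ge\kappa F_1(A)-2\epsilon/k$, so the leader has value at least $\kappa F_1(A)-4\epsilon$. If $A$ is returned, then $F(\cS(A))\le\kappa F_1(A)+2\epsilon/k$, and Lemma~\ref{lem:swap} gives
\[
f(A)\ge k(1-\kappa)F_1(A)-2\epsilon=\kappa F_1(A)-2\epsilon.
\]
In both cases we conclude using $F_1(A)\ge1-2\epsilon$.
\end{proof}

Since $2/3>1-1/e$, the ratio $1-1/e-\epsilon$ holds with high probability for $k=2$ as well.

\section{More related work}\label{sec:related}
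\paragraph{The original proof.} The model, the theorem and the use of averaged surrogates are due to Hassidim and Singer~\cite{HS17}. Our small-$k$ algorithm is assembled from their ingredients. Its first line is the first line of their \textsc{Exp-Small-Greedy}, which attains $k/(k+1)-\epsilon$ in expectation by the deletion inequality behind Lemma~\ref{lem:swap}. The family $\cS(A)$ is the neighborhood used by their \textsc{SM-Greedy}. Lemma~\ref{lem:lead} is a constant-precision version of their comparison of good and bad sets through two noise thresholds. In their algorithms the selection reads the same noisy values that were used to choose the family. Separating the two steps by size spares us from controlling that dependence.

\paragraph{Later proofs.} Hassidim and Singer developed the sampled mean method further in~\cite{HS18}. Huang, Wang, Yang and Zhou~\cite{HWYZ} treat $k=\Omega(1/\epsilon)$ with a noisy version of the non-oblivious local search of Filmus and Ward~\cite{FW}. For $k=O(n^{1/3})$ they use the surrogate $\frac1n\sum_{x\in N}f(S+x)$, followed by one final selection. For larger $k$ they average over subsets of a reserved set. They need fewer queries than we do when $k$ is small.

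Bhawalkar, Cai, Feng, Liaw and Lin~\cite{BCFLL} give a general reduction to the noiseless problem that covers matroids and non-monotone functions. They average over subsets of a fixed size in a random reserved set. As we do, they treat the noise as sub-exponential and estimate the surrogate on all sets simultaneously. Their reserved set has $\Omega(\log^2n)$ elements and is charged to the budget, so the reduction applies to large $k$. The surrogates of~\cite{HWYZ} and~\cite{BCFLL} are the closest predecessors of $F_4$. The contribution here is one elementary argument that covers the entire range of $k$ with high probability.

\paragraph{Classical tools.} The greedy recurrence in Section~\ref{sec:large} is that of Nemhauser, Wolsey and Fisher~\cite{NWF}. The phenomenon behind Lemma~\ref{lem:lead} is the relative stability of maxima of light-tailed samples, which goes back to Gnedenko~\cite{G}.

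\appendix
\section{Proofs of the Smoothing Lemmas}\label{app}
Let $Q(t)=\Pr[\xi>t]$. In case (i) of the tail definition,
\begin{equation}\label{eq:tail}
Q(t)=\exp\big(-(a+o(1))\,t^\alpha\big)\qquad(t\to\infty).
\end{equation}
For the lower bound, integrate the density over $[t,t+1]$. For the upper bound, note that $x^\alpha-t^\alpha\ge x-t$ when $x\ge t\ge1$. So for every $0<b<a$ and all large $t$, we have $Q(t)\le\int_t^\infty e^{-bx^\alpha}\,dx\le e^{-bt^\alpha}/b$.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:avg}}]
Let $\|Y\|_{\psi_1}=\inf\{t>0:\E e^{|Y|/t}\le2\}$. Bernstein's inequality~\cite[Corollary 2.8.3]{V} states that independent mean-zero variables $Y_1,\dots,Y_M$ with $\|Y_i\|_{\psi_1}\le K$ satisfy
\[
\Pr\Big[\,\Big|\frac1M\sum_iY_i\Big|\ge\delta\,\Big]\le2\exp\Big(-c_0M\min\Big\{\frac{\delta^2}{K^2},\frac\delta K\Big\}\Big),
\]
where $c_0>0$ is an absolute constant. By \eqref{eq:tail} or by boundedness, $K=1+2\|\xi/\mu-1\|_{\psi_1}$ is finite. Apply the inequality to the variables $f(X)(\xi_X/\mu-1)$ for $X\in\cH$, and take $c=c_0/K^2$.
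\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lead}}]
For large $M$ there is a threshold $\theta>0$ with
\begin{equation}\label{eq:theta}
Q(\theta)\ge M^{-1+\epsilon/4}\qquad\text{and}\qquad Q\big((1+\epsilon)\theta\big)\le M^{-1-\epsilon/4}.
\end{equation}
In case (ii), let $(1+\epsilon)\theta$ be the supremum of the support. Then the first probability is a positive constant and the second is $0$. In case (i), define $\theta$ by $a\theta^\alpha=(1-\epsilon/3)\ln M$. Then \eqref{eq:theta} follows from \eqref{eq:tail}, because $(1+\epsilon)^\alpha(1-\epsilon/3)\ge1+\epsilon/3$.

Let $v=F(\cH)-\epsilon$. We may assume $v>0$, since otherwise the claim is trivial. Call $X\in\cH$ \emph{good} if $f(X)\ge v$. If a fraction $q$ of the sets is good, then $F(\cH)\le q+v$, so $q\ge\epsilon$. By \eqref{eq:theta}:
\begin{itemize}
\item the probability that no good set has multiplier above $\theta$ is at most $(1-Q(\theta))^{\epsilon M}\le\exp(-\epsilon M^{\epsilon/4})$;
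\item the probability that at least $r$ sets have multipliers above $(1+\epsilon)\theta$ is at most $M^rQ((1+\epsilon)\theta)^r\le M^{-\epsilon r/4}$.
\end{itemize}
Suppose neither event occurs. Then some good set $G$ has $\xi_G>\theta$, and some leader $X$ has $\xi_X\le(1+\epsilon)\theta$. If $G$ is a leader, we are done. Otherwise
\[
(1+\epsilon)\theta f(X)\ge\tf(X)\ge\tf(G)\ge\theta v,
\]
and so $f(X)\ge v/(1+\epsilon)\ge v-\epsilon=F(\cH)-2\epsilon$.
\end{proof}

\end{document}
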